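\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\lo}{\underline{o}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ord}{Ord}

\begin{document}

\title{Local formal Mellin transforms by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham-Squire found explicit formulas for the three local Mellin transforms of an irreducible connection on the punctured formal disk, by calculating with fractional powers of operators. We give a short, self-contained proof that treats the three transforms together. An operator defined by a three-term recursion conjugates $-z\nabla$ to multiplication by a coordinate, and the formulas can be read from its first two terms. We also correct a constant in the formula at infinity.
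\end{abstract}

\maketitle

Keywords: local Mellin transform; formal connection; difference operator; dressing operator

Mathematics Subject Classification 2020: 14B20, 12H05, 12H10

\section{Introduction}

Local Fourier transforms of formal connections were introduced by S.~Bloch and H.~Esnault \cite{BE} and by R.~Garc\'ia L\'opez \cite{GL1}. They were computed by J.~Fang \cite{Fang} and C.~Sabbah \cite{Sabbah}, and again by A.~Graham-Squire \cite{GSF} using the methods of D.~Arinkin \cite{Arinkin}. In \cite{GS}, Graham-Squire carried this theory over to the Mellin transform, which takes connections to difference operators. He defined local transforms $\M^{(0,\infty)}$, $\M^{(x,\infty)}$ and $\M^{(\infty,\infty)}$, and his main result is a formula for each of them on irreducible connections. Garc\'ia L\'opez \cite{GL2} later gave a microlocal definition of these transforms and proved a stationary phase theorem for them.

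This paper gives a simpler proof of the three formulas of \cite{GS}. Here is the first, which is Theorem 1.1 of \cite{GS} and Theorem \ref{thm0} below. The ground field $\Bbbk$ is algebraically closed of characteristic zero, and the notation is explained in Sections \ref{secdefs} and \ref{secmellin}.

\begin{introtheorem}[Graham-Squire]
Suppose that $f=az^{-s/r}+\lo(z^{-s/r})$ lies in $R^\circ_r(z)$, where $r,s\geq1$ and $a\neq0$. Define $g$ by eliminating $z$ from
\[
f=-\theta^{-1},\qquad g=z-(-a)^{r/s}\,\frac{r+s}{2s}\,\theta^{1+(r/s)}.
\]
Then $g\in S^\circ_s(\theta)$ and $\M^{(0,\infty)}(E_f)\simeq D_g$.
\end{introtheorem}

The only earlier proof we know is the one in \cite{GS}. It expands a fractional power of $z\nabla$ by the Operator-root Lemma of \cite{GSF}, which in turn rests on Arinkin's construction of powers of an operator. It then solves for the operator $z$ by comparing coefficients, and this calculation has to be adapted to each transform.

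We write down an isomorphism instead. In a suitable coordinate $\eta$, in which $z$ is a series $h$, every irregular case takes the form
\[
-z\nabla=\eta-\frac{h}{h'}\,\frac{d}{d\eta}.
\]
A recursion gives an operator $T$ that conjugates this to $\eta$. The same operator conjugates $z$ to the shift $\eta\mapsto\eta+1$ followed by multiplication by
\[
T^{-1}(h)=h\Big(1+\frac{h''}{2h'}+\cdots\Big),
\]
and this one expression contains all three formulas. No root of an operator is taken. The argument also shows that the transforms of these connections exist, without Tate spaces or canonical forms. The equivalences of categories in \cite{GS} are neither used nor reproved.

Several ideas are borrowed. The series $h$, and the idea of finding $g$ by applying $z$ to the vector $1$, appear in \cite{GS}. Conjugating an operator to its leading term is the classical dressing method of soliton theory; see \cite[Section 4]{SW}. A.~Schwarz \cite{Schwarz} applies that method to pairs with $[P,Q]=\hbar$, and M.~Luu and Schwarz \cite{LS} relate such pairs to the local Fourier transform, using its explicit formula as an input. A correction similar to $h''/2h'$ occurs in the Kac--Schwarz operators of \cite{KM}. Finally, Lemma \ref{shift} exploits polynomial dependence on an exponent, as does \cite[Section 7.1]{Arinkin}.

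\section{Connections and Difference Operators}\label{secdefs}

\subsection{Notation}
The order $\ord(u)$ of a series is its lowest exponent, with $\ord(0)=\infty$. We write $\lo(u)$ for any series of order strictly greater than $\ord(u)$. Fields of Laurent series carry the topology defined by the order.

If $u\in\Bbbk((\tau))$ has order $n>0$, the binomial series shows that all $n$-th roots of $u$ lie in $\Bbbk((\tau))$. Each such root $\tau_1$ has order one, so it is a \emph{uniformizer}: $\Bbbk((\tau))=\Bbbk((\tau_1))$.

\subsection{Connections on the formal disk}
We work at one of the points $0$, $x\in\Bbbk-\{0\}$ or $\infty$ of the $z$-line. The local coordinate $t$ is $z$, $z_x=z-x$ or $\zeta=1/z$, respectively. A \emph{connection} on a finite-dimensional $\Bbbk((t))$-vector space $V$ is a $\Bbbk$-linear map $\nabla:V\to V$ with $\nabla(uv)=u\nabla v+\frac{du}{dz}v$ for $u\in\Bbbk((t))$ and $v\in V$.

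For $f\in\Bbbk((t^{1/r}))$, let $E_f$ be the space $V=\Bbbk((t^{1/r}))$ with
\[
\nabla=\frac{d}{dz}+\frac fz\quad\text{at $0$ and $\infty$},\qquad
\nabla=\frac{d}{dz}+\frac f{z_x}\quad\text{at $x$}.
\]
These are the conventions of \cite[Section 11]{GS}. The set $R_r(t)$ consists of the series $f$ taken up to Galois conjugation and addition of elements of $\frac1r\Z+\lo(1)$. We write $f\in R^\circ_r(t)$ if the class of $f$ has no representative in $\Bbbk((t^{1/r_0}))$ for any proper divisor $r_0$ of $r$.

\subsection{Difference operators on the formal disk}
Let $L=\Bbbk((\theta^{1/n}))$ and $\eta=\theta^{-1}$. The shift $\eta\mapsto\eta+1$ is the continuous $\Bbbk$-automorphism $\varphi$ of $L$ given by
\[
\varphi(\eta^\alpha)=\eta^\alpha(1+\theta)^\alpha,\qquad \alpha\in\tfrac1n\Z.
\]
A \emph{difference operator} on a finite-dimensional $\Bbbk((\theta))$-vector space is a $\Bbbk$-linear operator $\Phi$ with $\Phi(uv)=\varphi(u)\Phi(v)$ for $u\in\Bbbk((\theta))$. Morphisms are $\Bbbk((\theta))$-linear maps that intertwine the difference operators. For $g\in L^*$ we put $D_g=(L,g\varphi)$.

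Write $g_1\sim g_2$ if $g_1/g_2\in1+\frac1n\Z\,\theta+\lo(\theta)$. The set $S_n(\theta)$ consists of the elements of $L^*$ taken up to Galois conjugation and $\sim$. We write $g\in S_n^\circ(\theta)$ if the class of $g$ has no representative in $\Bbbk((\theta^{1/m}))$ for any proper divisor $m$ of $n$. We need one standard fact.

\begin{lemma}\label{gauge}
If $g_1\sim g_2$, then $D_{g_1}\simeq D_{g_2}$.
\end{lemma}

\begin{proof}
Multiplication by $u\in L^*$ is an isomorphism $D_{g_1}\to D_{g_2}$ when $\varphi(u)/u=g_1/g_2$. The multiplicative map $u\mapsto\varphi(u)/u$ sends $\eta^{j/n}$ to $1+\frac jn\theta+\lo(\theta)$. For $\beta>0$ it sends $1+c\theta^\beta$ to $1-c\beta\theta^{\beta+1}+\lo(\theta^{\beta+1})$. We can therefore take $u=\eta^{j/n}\prod_{i\geq1}(1+c_i\theta^{i/n})$, choosing $j,c_1,c_2,\dots$ in turn.
\end{proof}

\section{Lemmas}\label{seclemmas}

In this section all operators are $\Bbbk$-linear operators on $L$, and elements of $L$ act by multiplication. Put $\partial=d/d\eta$ and $u'=\partial(u)$. We write $\Ord(A)\geq c$ if $\ord(Av)\geq\ord(v)+c$ for all $v\in L$, where $\ord(\theta)=1$. For instance, $\Ord(\partial)\geq1$. An operator with such a bound is continuous, and a series of operators converges if the bounds of its terms tend to infinity.

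\subsection{The conjugating operator}

Let $p\in L^*$ satisfy $\epsilon:=\ord(p)+2>0$, and put
\[
H=\eta-p\,\partial .
\]
Define $b_j\in L$ and the operator $T$ by
\begin{equation}\label{rec}
b_{-1}=0,\quad b_0=1,\quad (j+1)b_{j+1}=-p\,(b_j'+b_{j-1}),\qquad T=\sum_{j\geq0}b_j\partial^j .
\end{equation}

\begin{lemma}\label{conj}
The series $T$ converges to a bijection of $L$ that preserves orders. It satisfies $T(1)=1$ and $HT=T\eta$, and
\[
T^{-1}=1+\tfrac12p\,\partial^2+B\qquad\text{with }\Ord(B)\geq\tfrac32\epsilon .
\]
\end{lemma}

\begin{proof}
Put $\mu=\frac12\ord(p)=\frac\epsilon2-1$. We claim that $\ord(b_j)\geq j\mu$. If this holds up to $j$, then $b_j'+b_{j-1}$ has order at least $(j-1)\mu$ because $\mu>-1$, so \eqref{rec} gives the claim for $j+1$. Thus
\begin{equation}\label{bound}
\ord(b_j)+j\geq j\epsilon/2 .
\end{equation}
Hence $\Ord(b_j\partial^j)\geq j\epsilon/2$ and $T$ converges. Clearly $T(1)=1$.

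Since $b_1=0$ and $b_2=-p/2$, we have $\Ord(1-T)\geq\epsilon$. So $T$ preserves orders, and its inverse $\sum_{i\geq0}(1-T)^i$ has the stated form. Finally, $\partial^j\eta-\eta\partial^j=j\partial^{j-1}$ gives
\[
T\eta-\eta T=\sum_{j\geq0}(j+1)b_{j+1}\partial^j=-p\sum_{j\geq0}(b_j'+b_{j-1})\partial^j=-p\,\partial\, T,
\]
which says that $T\eta=HT$.
\end{proof}

\subsection{Multiplication becomes a shift}

Let $h\in L$ be nonconstant. Let $w$ be $h$ minus its constant term, and put $\rho=\ord(w)\neq0$. We take $p=h/h'$. Since $\ord(h')=\rho+1$, we have
\begin{equation}\label{eps}
\epsilon=\ord(h)+1-\rho .
\end{equation}

\begin{lemma}\label{shift}
Suppose that $\epsilon>0$, and let $G=T^{-1}(h)\in L$. Then $hT=TG\varphi$ as operators on $L$, and
\begin{equation}\label{G}
G=h\Big(1+\frac{h''}{2h'}+\lo(\theta)\Big)=h\Big(1-\frac{1+\rho}{2}\,\theta+\lo(\theta)\Big).
\end{equation}
\end{lemma}

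\begin{proof}
From $ph'=h$ we get the operator identity $hH=(H+1)h$. Hence, for every integer $m\geq0$,
\[
hT(\eta^m)=hH^m(1)=(H+1)^m(h)=(H+1)^mT(G)=T\big((\eta+1)^mG\big).
\]
So the continuous operator $X=hT-TG\varphi$ kills $1,\eta,\eta^2,\dots$.

Now let $\alpha\in\frac1n\Z$ and put $T_\alpha=\sum_jb_j(\partial+\alpha\theta)^j$. Since $\partial(\eta^\alpha v)=\eta^\alpha(\partial+\alpha\theta)v$, we have
\[
\eta^{-\alpha}X(\eta^\alpha)=h\,T_\alpha(1)-T_\alpha\big(G\,(1+\theta)^\alpha\big).
\]
If we regard $\alpha$ as an indeterminate, the right side converges in $\Bbbk[\alpha]((\theta^{1/n}))$. This follows from \eqref{bound}, because $\partial+\alpha\theta$ raises orders by at least one. Each of its coefficients is thus a polynomial in $\alpha$ that vanishes at $0,1,2,\dots$, and so is zero. Therefore $X$ kills every $\eta^\alpha$, and $X=0$ by continuity.

It remains to prove \eqref{G}. We have $B(1)=0$ because $T(1)=1$, so
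\[
G=h+\tfrac12p\,h''+B(w).
\]
By \eqref{eps}, $\ord B(w)>\rho+\epsilon=\ord(h)+1$. This gives the first equality. The second holds because the leading term of $h'$ is a nonzero multiple of $\eta^{-1-\rho}$.
\end{proof}

\section{Definitions of local Mellin transforms}\label{secmellin}

The following combines Definitions 7.1--7.3 of \cite{GS}.

\begin{definition}\label{defM}
Let $E=(V,\nabla)$ be a connection at $\star\in\{0,x,\infty\}$. At $0$ and $\infty$ its slopes are required to be positive, which for $E_f$ means $\ord(f)<0$. At $x$ it is required to have no nonzero horizontal sections. The \emph{local Mellin transform} $\M^{(\star,\infty)}(E)$ is the space $V$ with the difference operator $\Phi=z$, where $\sum c_i\theta^i\in\Bbbk((\theta))$ acts by
\[
v\longmapsto\sum c_i\,(-z\nabla)^{-i}v .
\]
The sum is taken in the $t$-adic topology of $V$.
\end{definition}

For $E=E_f$, the invertibility of $z\nabla$, the convergence of these sums and the finiteness of the dimension will all come out of the proof in Section \ref{secproofs}.

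\section{Explicit calculations of local Mellin transforms}\label{secthms}

The next three statements are Theorems 10.1, 10.3 and 10.4 of \cite{GS}, with one constant corrected in the last. In each of them $r$ and $s$ are integers, $r\geq1$, and $a\in\Bbbk-\{0\}$.

\subsection{Calculation of $\M^{(0,\infty)}$}

\begin{theorem}\label{thm0}
Suppose that $s\geq1$ and that $f=az^{-s/r}+\lo(z^{-s/r})$ lies in $R_r^\circ(z)$. Define $g$ by
\[
f=-\theta^{-1},\qquad g=z-(-a)^{r/s}\,\frac{r+s}{2s}\,\theta^{1+(r/s)}.
\]
Then $g\in S_s^\circ(\theta)$ and $\M^{(0,\infty)}(E_f)\simeq D_g$.
\end{theorem}

\subsection{Calculation of $\M^{(x,\infty)}$}

\begin{theorem}\label{thmx}
Suppose that $s\geq0$ and that $f=az_x^{-s/r}+\lo(z_x^{-s/r})$ lies in $R_r^\circ(z_x)$. If $s=0$, suppose that $a\notin\Z$, which is the condition for the transform to be defined. Define $g$ by
\[
f=-\frac{z_x}{z}\,\theta^{-1},\qquad g=z+\frac{xs}{2(r+s)}\,\theta .
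\]
Then $g\in S_{r+s}^\circ(\theta)$ and $\M^{(x,\infty)}(E_f)\simeq D_g$.
\end{theorem}

\subsection{Calculation of $\M^{(\infty,\infty)}$}

\begin{theorem}\label{thminf}
Suppose that $s\geq1$ and that $f=a\zeta^{-s/r}+\lo(\zeta^{-s/r})$ lies in $R_r^\circ(\zeta)$. Define $g$ by
\[
f=-\theta^{-1},\qquad g=z-(-a)^{-r/s}\,\frac{r+s}{2s}\,\theta^{1-(r/s)}.
\]
Then $g\in S_s^\circ(\theta)$ and $\M^{(\infty,\infty)}(E_f)\simeq D_g$.
\end{theorem}

\begin{remark}
Put $n=s$ at $0$ and $\infty$, and $n=r+s$ at $x$. In each theorem one solves the first equation for $t^{1/r}$ as a series in $\theta^{1/n}$ and substitutes the result into the second. At $0$ and $\infty$, the root $(-a)^{\pm r/s}$ is the leading coefficient of the resulting series for $z$.

The proof applies to every series representing $f$ and to every solution of the first equation. These choices do not affect the class of $g$ in $S_n(\theta)$, since that class is an isomorphism invariant of $D_g$ \cite{Praagman}. We will not need this fact.
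\end{remark}

\begin{remark}
In the arXiv version of \cite{GS}, the constant in Theorem \ref{thminf} is printed as $(-a)^{r/s}$. To see that the exponent must be $-r/s$, take $f=a\zeta^{-1}$. Then $-z\nabla(1)=-az$, so $\Phi(1)=-(a\theta)^{-1}\cdot1$. The printed formula gives $g=-(a\theta)^{-1}(1-a^2\theta)$. Since $\varphi(u)/u\in1+\Z\theta+\lo(\theta)$ for all $u\in\Bbbk((\theta))^*$, these two objects of rank one are not isomorphic when $a^2\notin\Z$.
\end{remark}

\section{Proof of theorems}\label{secproofs}

\subsection*{Outline}
For $s>0$, we regard the first equation of each theorem as a change of uniformizer in the field $V$. The operator $T$ then identifies the transform with $D_G$, and we check that $G\sim g$. Next we show that $g\in S_n^\circ(\theta)$. The case $s=0$ of Theorem \ref{thmx} is a calculation in rank one and comes last.

\subsection{The isomorphism for $s>0$}\label{seciso}

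On $V=\Bbbk((t^{1/r}))$ we have
\[
z\nabla=z\frac d{dz}+F,\qquad\text{where $F=f$ at $0$ and $\infty$, and $F=zf/t$ at $x$.}
\]
In all three theorems the first equation reads $F=-\theta^{-1}$. The series $-1/F$ has order $n/r$ in $t$, so its $n$-th roots are uniformizers of $V$. Choosing one and calling it $\theta^{1/n}$ is the same as choosing a solution of the first equation. This identifies $V$ with $L=\Bbbk((\theta^{1/n}))$ as a topological field. It identifies $-F$ with $\eta$, and $z$ with a series $h\in L$. We now measure orders in $\theta$, so that $\ord(t)=r/n$.

By the chain rule, $z\frac d{dz}=(h/h')\,\partial$. Therefore
\[
-z\nabla=\eta-\frac h{h'}\,\partial=H .
\]
The quantities in Lemma \ref{shift} are as follows, with $\epsilon$ computed from \eqref{eps}.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
\text{point}&\text{leading term of }h&\rho&\epsilon&(1+\rho)/2\\ \hline
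0&(-a)^{r/s}\theta^{r/s}&\frac rs&1&\frac{r+s}{2s}\\
x&x&\frac r{r+s}&\frac s{r+s}&1-\frac{s}{2(r+s)}\\
\infty&(-a)^{-r/s}\theta^{-r/s}&-\frac rs&1&\frac{r+s}{2s}-\frac rs
\end{array}
\]
In each case $\epsilon>0$. By Lemmas \ref{conj} and \ref{shift}, $T:L\to V$ is a $\Bbbk$-linear homeomorphism with
\[
(-z\nabla)\,T=T\eta,\qquad z\,T=T\,G\varphi .
\]
The first identity shows that $z\nabla$ is invertible and that $\sum c_i(-z\nabla)^{-i}T(v)$ converges to $T\big(\sum c_i\theta^iv\big)$. So the action in Definition \ref{defM} exists, and $T$ is $\Bbbk((\theta))$-linear for it. By the second identity, $T$ is an isomorphism
\[
D_G\xrightarrow{\ \sim\ }\M^{(\star,\infty)}(E_f).
\]

The leading terms in the table show that the series $g$ of the theorems is
\begin{equation}\label{gform}
g=\begin{cases}
h\big(1-\frac{r+s}{2s}\,\theta+\lo(\theta)\big)&\text{at $0$ and $\infty$},\\[3pt]
h\big(1+\frac{s}{2(r+s)}\,\theta+\lo(\theta)\big)&\text{at $x$}.
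\end{cases}
\end{equation}
By \eqref{G} and the last column, $G/g=1+c\,\theta+\lo(\theta)$, where $c=0$, $-1$ and $r/s$ at $0$, $x$ and $\infty$, respectively. In each case $c\in\frac1n\Z$, so $D_G\simeq D_g$ by Lemma \ref{gauge}.

\subsection{Proof that $g\in S_n^\circ(\theta)$ for $s>0$}

We keep the identification of $V$ with $L$. Suppose that $g\sim g_0$ with $g_0\in L_0=\Bbbk((\theta^{1/m}))$, where $m$ is a proper divisor of $n$. By \eqref{gform}, for a suitable $c_0\in\Bbbk$ the element $z_0=g_0(1+c_0\theta)$ of $L_0$ satisfies $z_0=z(1+\lo(\theta))$.

At $0$, $x$ and $\infty$ the pair $(t,f)$ equals
\[
(z,\,-\eta),\qquad\big(z-x,\,-\eta(1-x/z)\big),\qquad(1/z,\,-\eta),
\]
respectively. Replacing $z$ by $z_0$ in these expressions gives $t_0,f_0\in L_0$, and in each case
\[
t_0=t\big(1+\lo(1/f)\big),\qquad f_0=f+\lo(1).
\]
In particular $t_0\in L_0$ has order $r/n$. Hence $r_0=rm/n$ is an integer, and it is a proper divisor of $r$.

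Put $\tau=t^{1/r_0}(t_0/t)^{1/r_0}$, using the binomial series. This is an $r_0$-th root of $t_0$, hence a uniformizer of $L_0$, so we can write $f_0=\sum d_i\tau^i$ with $d_i\in\Bbbk$. Every term of this sum has order at least $\ord(f)$. Replacing $\tau$ by $t^{1/r_0}$ multiplies each term by $1+\lo(1/f)$, and so changes the sum by $\lo(1)$. Thus $f=\sum d_it^{i/r_0}+\lo(1)$, contrary to $f\in R_r^\circ(t)$.

This proves Theorems \ref{thm0} and \ref{thminf}, and Theorem \ref{thmx} for $s>0$. \qed

\subsection{Proof of Theorem \ref{thmx} for $s=0$}

Here the class of $f$ is represented by the constant $a$. So $r=n=1$, and the condition $g\in S_1^\circ(\theta)$ is vacuous. The equations of the theorem give
\[
g=z=\frac{x}{1+f\theta}\sim\frac x{1+a\theta}.
\]
Multiplication by $\exp\int(f-a)\,dt/t$ is an isomorphism $E_f\to E_a$, so we may calculate with $E_a$. There $H=-z\nabla$ satisfies
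\[
H(t^i)=-(i+a)\,z\,t^{i-1}\qquad(i\in\Z).
\]
Since $a\notin\Z$, the operator $H$ lowers every order in $t$ by exactly one, and it is bijective by successive approximation. Put $e=t^{-1}$. Then $H^{-i}e$ has order $i-1$, so each element of $V$ is a convergent sum $\sum c_iH^{-i}e$ in exactly one way. Thus the action in Definition \ref{defM} exists, and $e$ is a basis over $\Bbbk((\theta))$. The relation $zH=(H+1)z$ and continuity show that $\Phi=z$ is a difference operator.

Finally, $H(ze-xe)=H(1)=-a\,ze$, that is, $(H+a)\Phi e=xHe$. Hence $\Phi e=\frac{x}{1+a\theta}\,e$, and by Lemma \ref{gauge} we have $\M^{(x,\infty)}(E_f)\simeq D_{x/(1+a\theta)}\simeq D_g$. \qed

\end{document}
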